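\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mult}{Mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The logarithmic criterion for cyclicity]{A short proof of the logarithmic criterion for cyclicity in Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleman and Richter proved that an outer function $g$ in a superharmonically weighted Dirichlet space $D(\mu)$ is cyclic if $\log g$ is a quotient of multipliers with cyclic denominator. We give a short proof that relies only on classical function theory. It uses no complete Pick theory, no formula of Carleson type, and no inequalities for cut-off functions. In their place we use the outer function with boundary modulus $(|h|^2+\eps^2)^{1/2}$, whose Dirichlet integral is at most that of $h$.
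\end{abstract}
\maketitle

\section{Introduction}

Write $\D$ for the open unit disc, $\T$ for the unit circle, $H^2$ for the Hardy space, and $dA$ for area measure. Throughout, $\mu$ is a finite nonnegative Borel measure on $\overline{\D}$. It determines the superharmonic weight
$$U_\mu(z)=\int_{\D}\log\left|\frac{1-\overline{\lambda}z}{\lambda-z}\right|^2\frac{d\mu(\lambda)}{1-|\lambda|^2}+\int_{\T}\frac{1-|z|^2}{|\lambda-z|^2}\,d\mu(\lambda),\qquad z\in\D,$$
and the Dirichlet integral
$$D_\mu(f)=\frac1\pi\int_\D|f'|^2U_\mu\,dA.$$
The functions $f\in H^2$ with $D_\mu(f)<\infty$ form the Hilbert space $D(\mu)$, normed by $\|f\|_\mu^2=\|f\|_{H^2}^2+D_\mu(f)$. Normalized arc length gives the classical Dirichlet space, and $\mu=0$ gives $H^2$. General references are \cite{AlHab} and \cite{Primer}.

A function $\varphi$ is a multiplier if $\varphi D(\mu)\subseteq D(\mu)$. Multipliers lie in $D(\mu)\cap H^\infty$, act boundedly on $D(\mu)$, and form an algebra $\Mult(D(\mu))$. For $g\in D(\mu)$ let $[g]$ be the closure of $g\Mult(D(\mu))$, and call $g$ cyclic when $[g]=D(\mu)$. The Pick--Smirnov class is
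$$N^+(D(\mu))=\{\varphi/\psi:\ \varphi,\psi\in\Mult(D(\mu)),\ \psi\text{ cyclic}\}.$$

Cyclic functions are outer. A recent counterexample of Chen, Fang and Guo \cite{CFG} to the Brown--Shields conjecture \cite{BS} shows that the converse can fail in the Dirichlet space even when the radial zero set has capacity zero. Sufficient conditions of the form $\log g\in N^+$ were given in \cite{APRSS2} for functions of bounded argument in Besov spaces with the Pick property; see also \cite{DR}. For $D(\mu)$, Aleman and Richter obtained the following result \cite[Theorem 1.1]{AR}.

\begin{thm}\label{thm:log}
Every outer function $g\in D(\mu)$ with $\log g\in N^+(D(\mu))$ is cyclic in $D(\mu)$.
\end{thm}

The statement in \cite{AR} mentions only measures on $\T$, but the proof there covers all measures on $\overline{\D}$, and so does ours.

The proof in \cite{AR} first reduces to the case where $g$ is a contractive multiplier. This takes Shimorin's theorem that $D(\mu)$ has a complete Pick kernel \cite{Sh}, the factorization theorem of \cite{AHMR}, and lemmas from \cite{APRSS1,APRSS2}. It then extracts square roots repeatedly, by means of the relation $h\in[h^2]$ for outer functions. That relation is derived from a comparison theorem of \cite{AlHab} and from inequalities for the outer functions with moduli $\max(|f|,1)$ and $\min(|f|,|f|^2)$. At points of $\D$ these cut-off inequalities rest on \cite{Al92,AlHab}. At points of $\T$ they rest on the Carleson-type formula of Richter and Sundberg \cite{RS91,RS92,Primer}. Two further proofs of them were given recently in \cite{BEEH}.

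From \cite{AR} we keep the idea of approximating $\psi^2$ by $\psi^2g^{1/n}$, where $\log g=\varphi/\psi$. We dispense with the reduction to multipliers, the cut-off inequalities, the local Dirichlet integrals at points of $\T$, and the induction. The main device is the outer function $a$ with
$$|a|^2=|h|^2+\eps^2\quad\text{on }\T.$$
In the Littlewood--Paley identity the constant $\eps^2$ cancels, and $D_\mu(a)\le D_\mu(h)$ follows at once. We also prove the comparison theorem, so that the only results quoted are basic $H^2$ theory, the Littlewood--Paley identity, and the Riesz decomposition theorem.

The argument uses $\log g$ only through its derivative, and so it proves slightly more.

\begin{thm}\label{thm:der}
Let $g\in D(\mu)$ be outer. If $wg'/g\in L^2(U_\mu dA)$ for some cyclic multiplier $w$, then $g$ is cyclic in $D(\mu)$.
\end{thm}

Both theorems are proved in Section \ref{sec:main}. In Section \ref{sec:iter} we recover the criterion by iterated logarithms \cite[Corollary 1.2]{AR}, again without Pick theory. To state it, put $G_0(z)=z$ and $G_{n+1}=\log(1+G_n)$, using the principal branch. Each $G_n$ maps the closed right half plane into itself.

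\begin{cor}\label{cor:iter}
Suppose that $g\in D(\mu)$ is outer, that $|g|\le1$ in $\D$, and that $G_n\circ\log\frac1g\in N^+(D(\mu))$ for some $n\in\N$. Then $g$ is cyclic in $D(\mu)$.
\end{cor}

\section{The proof of Theorems \ref{thm:log} and \ref{thm:der}}\label{sec:main}

Both theorems will follow from the next one.

\begin{thm}\label{thm:power}
Let $g,h\in D(\mu)$ with $h$ outer. If $|h|^n\le C|g|$ in $\D$ for some $n\in\N$ and $C>0$, then $h\in[g]$.
\end{thm}

This is a variant of \cite[Theorem 4.3]{RS92} and \cite[Theorem 2.1]{AR}, neither of which will be used. Membership in $[g]$ will always come from the following fact:
\begin{equation}\label{equ:weak}
\text{if } f_j\in[g],\ \ \sup_j\|f_j\|_\mu<\infty,\ \text{ and } f_j\to f\text{ pointwise in }\D,\ \text{ then } f\in[g].
\end{equation}
Indeed, a subsequence converges weakly in $[g]$, and its limit is $f$ because point evaluations are continuous.

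Let $\|\cdot\|_2$ be the norm of $L^2(\T,\frac{|dz|}{2\pi})$, and let $P[\,\cdot\,]$ denote the Poisson integral. For $f\in H^2$ and $\lambda\in\D$ put
$$Q_\lambda f(z)=\frac{f(z)-f(\lambda)}{z-\lambda}.$$
The Littlewood--Paley identity \cite[Section VI.3]{Garnett}, in its conformally invariant form, says that
\begin{equation}\label{equ:LP}
\begin{split}
(1-|\lambda|^2)\|Q_\lambda f\|_2^2&=P[|f|^2](\lambda)-|f(\lambda)|^2\\
&=\frac1\pi\int_\D|f'(z)|^2\log\left|\frac{1-\overline{\lambda}z}{\lambda-z}\right|^2dA(z).
\end{split}
\end{equation}
The nonnegative superharmonic functions $\min(U_\mu(z),k\log\frac1{|z|})$, $k\in\N$, tend to $0$ at $\T$. By the Riesz decomposition theorem \cite[Section 4.5]{Ransford} they are therefore Green potentials, that is, they equal $U_{\mu_k}$ for nonnegative measures $\mu_k$ on the open disc. Since they increase to $U_\mu$, Tonelli's theorem and monotone convergence turn \eqref{equ:LP} into
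\begin{equation}\label{equ:transfer}
D_\mu(f)=\lim_{k\to\infty}\int_\D\|Q_\lambda f\|_2^2\,d\mu_k(\lambda),\qquad f\in H^2.
\end{equation}
So it suffices to make estimates at points $\lambda\in\D$. Approximation of the weight by potentials was used earlier in \cite{Sh} and \cite{BEEH}.

\begin{lem}\label{lem:a}
Let $h\in H^2$ and $\eps>0$, and let $a\in H^2$ be an outer function with $|a|^2=|h|^2+\eps^2$ a.e.\ on $\T$. Then
$$|h|^2+\eps^2\le|a|^2\ \text{ in }\D\qquad\text{and}\qquad D_\mu(a)\le D_\mu(h).$$
\end{lem}

The first inequality is the classical extremal property of outer functions, applied to the pair $(h,\eps)$. For $\eps=1$ the functions $h/a$ and $1/a$ are those in Sarason's representation of $h$ as a quotient \cite{Sa08}.

\begin{proof}
As $a$ is outer, $|a|\ge\eps$ in $\D$. Thus $h/a$ and $\eps/a$ belong to $H^2$, and in $\D$ we have
$$|h/a|^2+|\eps/a|^2\le P\big[|h/a|^2+|\eps/a|^2\big]=1.$$
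This is the first inequality. It gives
$$P[|a|^2]-|a|^2=P[|h|^2]+\eps^2-|a|^2\le P[|h|^2]-|h|^2,$$
and the second follows from \eqref{equ:LP} and \eqref{equ:transfer}.
\end{proof}

\begin{lem}\label{lem:comp}
If $u\in H^\infty$ and both $g$ and $ug$ belong to $D(\mu)$, then $ug\in[g]$.
\end{lem}

This is the comparison theorem of \cite{RS91} and \cite[Corollary IV.4.4]{AlHab}. The proof below follows the dilation method of \cite{RS91}; sharper dilation estimates for harmonic weights are in \cite{Sa97}.

\begin{proof}
Assume $\|u\|_\infty\le1$, and put $u_r(z)=u(rz)$ for $0<r<1$. We use the product rule $Q_\lambda(f_1f_2)=f_1Q_\lambda f_2+f_2(\lambda)Q_\lambda f_1$. For $f\in D(\mu)$ it gives $\|Q_\lambda(fu_r)\|_2\le\|u_r'\|_\infty\|f\|_2+\|Q_\lambda f\|_2$. Since $\lim_k\mu_k(\D)=D_\mu(z)=\mu(\overline{\D})$ is finite, \eqref{equ:transfer} shows that $u_r$ is a multiplier. Hence $u_rg\in[g]$.

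Next, for $\lambda\in\D$,
$$\|Q_\lambda u_r\|_2\le\left\|\frac{u-u(r\lambda)}{z-r\lambda}\right\|_2\le\left\|\frac{u-u(\lambda)}{z-r\lambda}\right\|_2\le2\|Q_\lambda u\|_2.$$
The first inequality holds because $Q_\lambda u_r(z)=r\,(Q_{r\lambda}u)(rz)$. The second holds because $u(r\lambda)$ is the mean of $u$ on $\T$ for the weight $|z-r\lambda|^{-2}$, and so is the best constant approximation to $u$ for that weight. The third holds because $|z-\lambda|\le|z-r\lambda|+1-r\le2|z-r\lambda|$ on $\T$.

By the product rule, $g(\lambda)Q_\lambda u=Q_\lambda(ug)-uQ_\lambda g$, and therefore
$$\|Q_\lambda(u_rg)\|_2\le\|Q_\lambda g\|_2+2\|g(\lambda)Q_\lambda u\|_2\le3\|Q_\lambda g\|_2+2\|Q_\lambda(ug)\|_2.$$
Now \eqref{equ:transfer} yields $D_\mu(u_rg)\le18D_\mu(g)+8D_\mu(ug)$. Also $|u_rg|\le|g|$, so we may let $r\to1$ and apply \eqref{equ:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
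For $\eps>0$ let $a_\eps$ be the function of Lemma \ref{lem:a}, normalized by $a_\eps(0)/h(0)>0$, and set
$$f_\eps=h^n/a_\eps^{\,n-1}.$$
Since $|h/a_\eps|\le1$, we have $|f_\eps|\le|h|$ and
$$|f_\eps'|=\big|n(h/a_\eps)^{n-1}h'-(n-1)(h/a_\eps)^na_\eps'\big|\le n|h'|+(n-1)|a_\eps'|.$$
Lemma \ref{lem:a} thus gives $\|f_\eps\|_\mu\le(2n-1)\|h\|_\mu$. Moreover $|f_\eps|\le C\eps^{1-n}|g|$, so $f_\eps\in[g]$ by Lemma \ref{lem:comp}.

As $\eps\to0$, dominated convergence gives $\log|a_\eps|\to\log|h|$ in $L^1(\T)$. Because $h$ is outer, this implies $a_\eps\to h$, and hence $f_\eps\to h$, pointwise in $\D$. By \eqref{equ:weak}, $h\in[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
The inner factor of $w$ divides every function in $[w]$, and $1\in[w]$. So $w$ is outer, and so is
$$h_n=wg^{1/n}=w\exp(\tfrac1n\log g),\qquad n\in\N,$$
where a branch of $\log g$ has been fixed. From $|g|^{1/n}\le1+|g|$ we get $|h_n|\le\|w\|_\infty(1+|g|)$ and
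$$|h_n'|=|g|^{1/n}\left|w'+\frac1n\frac{wg'}{g}\right|\le|w'|+|gw'|+\left|\frac{wg'}{g}\right|+|wg'|.$$
All four terms on the right are in $L^2(U_\mu dA)$; for the second, write $gw'=(wg)'-wg'$. Hence $(h_n)$ is a bounded sequence in $D(\mu)$.

Since $|h_n|^n\le\|w\|_\infty^n|g|$, Theorem \ref{thm:power} gives $h_n\in[g]$. As $h_n\to w$ pointwise, \eqref{equ:weak} gives $w\in[g]$. Therefore $[g]\supseteq[w]=D(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Write $\log g=\varphi/\psi$, where $\varphi,\psi$ are multipliers and $\psi$ is cyclic. Then $\psi^2$ is cyclic, because $\psi\in\psi[\psi]\subseteq[\psi^2]$. Moreover,
$$\psi^2g'/g=\varphi'\psi-\varphi\psi'\in L^2(U_\mu dA).$$
Apply Theorem \ref{thm:der} with $w=\psi^2$.
\end{proof}

\section{Iterated logarithms and the proof of Corollary \ref{cor:iter}}\label{sec:iter}

\begin{lem}\label{lem:iter}
If $F$ is analytic in $\D$ with $\operatorname{Re}F\ge0$ and $G_1\circ F\in N^+(D(\mu))$, then $F\in N^+(D(\mu))$.
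\end{lem}

This is \cite[Lemma 3.1]{AR}, which is modelled on \cite[Lemma 5.2]{APRSS2}. We use the same auxiliary function as \cite{AR}, but Theorem \ref{thm:der} makes a second approximation argument unnecessary.

\begin{proof}
Write $\log(1+F)=\varphi/\psi$, where $\varphi,\psi$ are multipliers and $\psi$ is cyclic. The function $1/(1+F)$ is bounded by $1$ and has positive real part, so it is outer. Hence $v=\psi^2/(1+F)$ is a bounded outer function, and
$$|v'|\le|(1+F)v'|=|\psi^2v'/v|=|2\psi\psi'-\varphi'\psi+\varphi\psi'|.$$
Let $f\in D(\mu)$. The product rule shows that $f\varphi'$ and $f\psi'$ lie in $L^2(U_\mu dA)$. Then so does $fv'$, and thus $vf\in D(\mu)$. This means that $v$ is a multiplier.

The same formula shows that $\psi^2v'/v\in L^2(U_\mu dA)$, so $v$ is cyclic by Theorem \ref{thm:der}. Consequently $F=(\psi^2-v)/v\in N^+(D(\mu))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iter}]
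Apply Lemma \ref{lem:iter} to $F=G_k\circ\log\frac1g$ for $k=n-1,\dots,0$ in turn. This gives $\log g\in N^+(D(\mu))$, and Theorem \ref{thm:log} shows that $g$ is cyclic.
\end{proof}

\end{document}
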